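\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\Bbbk}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\prim}{\mathsf{Prim}}
\newcommand{\Der}{\mathsf{Der}_{\K}}
\newcommand{\End}{\mathsf{End}_{\K}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\ot}{\otimes}
\newcommand{\otA}{\otimes_A}

\title[A Milnor-Moore theorem without projectivity]{On Connes-Moscovici bialgebroids and a Milnor-Moore theorem without projectivity}
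\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Connes-Moscovici bialgebroid; anchored Lie algebra; Milnor-Moore theorem; Heyneman-Radford theorem; crossed module}
\subjclass[2020]{Primary: 16T10; 16T15; 16S30. Secondary: 16N60; 16W25}

\begin{document}

\begin{abstract}
We remove the projectivity hypothesis from Saracco's characterization of the bialgebroids $A\odot U(L)\odot A$, and we extend that characterization to an equivalence of categories, for every base algebra and in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A construction of Connes-Moscovici and Kadison associates an $A$-bialgebroid $A\odot H\odot A$ with any module algebra $A$ over a Hopf algebra $H$ (see \cite{PVO}). It applies to the enveloping algebra $U(L)$ of an \emph{$A$-anchored Lie algebra}, that is, a Lie algebra $L$ acting on $A$ by derivations. Saracco proved that $L\mapsto\cB_L:=A\odot U(L)\odot A$ is left adjoint to the functor of primitive elements \cite[Theorem 3.6]{Sar}. For $A=\K$, the Milnor-Moore theorem \cite{MM} says that this adjunction identifies Lie algebras with primitively generated bialgebras. For any other $A$ its unit is not invertible, because of the additional primitives $\langle s-t\rangle=\{s(a)-t(a)\mid a\in A\}$ produced by the source and the target.

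The substitute for the Milnor-Moore theorem obtained in \cite[Theorem 4.14]{Sar} is the following. In characteristic zero, an $A$-bialgebroid $\cB$ with unit $\eta:A^e\to\cB$ is isomorphic to $\cB_L$ if and only if
\begin{enumerate}[label=(CM\arabic*)]
\item $L$ is a Lie subalgebra of $\prim(\cB)$ and $\prim(\cB)=L\oplus\langle s-t\rangle$;
\item $\cB$ is primitively generated and \emph{graded projective}, meaning that all the successive quotients of its primitive filtration are projective left $A^e$-modules;
\item $\eta$ is injective and $A^e\cdot L$ is free on a $\K$-basis of $L$;
\item $A^e\cdot\langle s-t\rangle\cap A^e\cdot L=0$.
\end{enumerate}
Graded projectivity is a condition in every degree, and it already contains a good part of the conclusion. It comes from the theorem of Moerdijk and Mr\v cun for Lie-Rinehart algebras \cite{MoMr}. Related universal properties and crossed product decompositions were studied later in \cite{Sar2,BKS}, and cocycle twisted forms of $A\odot H\odot A$ are constructed in \cite{Sch,BB,HM1,HM2}. To our knowledge, the theorem above is still the best available characterization over a non-commutative base.

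We improve it in two ways. First, \emph{graded projectivity can be deleted}, whatever $A$ is. In fact, for a Lie subalgebra $L\subseteq\prim(\cB)$, the morphism $\cB_L\to\cB$ is bijective as soon as it is surjective and injective on $A^e\ot(\K\oplus L)$ (Theorem \ref{thm:CM} and Corollary \ref{cor:CM}). The usual induction on the degree does not prove this, since without flatness a tensor product of injective maps need not be injective. We get around this by selecting a prime ideal of $A$ adapted to both tensor factors.

Secondly, \emph{the characterization is the split case of an equivalence of categories}. Call $\cB$ \emph{transitive} if $\eta$ is a pure monomorphism of left and of right $A$-modules. If one remembers the map $s-t:A\to\prim(\cB)$, then the primitives form a crossed module, and this yields an equivalence between transitive primitively generated $A$-bialgebroids and what we call crossed $A$-anchored Lie algebras (Theorem \ref{thm:MM}). The bialgebroids $\cB_L$ correspond to the split crossed modules. Transitivity cannot be weakened to injectivity of $\eta$ (Example \ref{ex:line}). It is automatic, however, over simple algebras with centre $\K$ and over non-commutative free algebras. For these we classify \emph{all} primitively generated bialgebroids: they correspond to Lie algebras with a morphism to the Lie algebra of outer derivations of $A$ (Theorem \ref{thm:closed}). Everything holds in positive characteristic too, for restricted Lie algebras.

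Section \ref{sec:prelim} collects the background. The statement on tensor products is proved in \S\ref{ssec:unip}, and the resulting injectivity criterion in \S\ref{ssec:HR}. In Section \ref{sec:crossed} we construct the enveloping bialgebroid of a crossed anchored Lie algebra and find a basis for it. The main theorems are in Section \ref{sec:main}.

\subsection*{Notation}

We fix a field $\K$ and a non-zero $\K$-algebra $A$, and we write $\ot=\ot_\K$ and $A^e=A\ot A^o$. The superscript $o$ is omitted on elements. Ideals are two-sided. An element $m$ of an $A$-bimodule is \emph{central} if $am=ma$ for all $a\in A$.

If $\K$ has characteristic $p>0$, then Lie algebras, their subalgebras and their morphisms are understood to be \emph{restricted}, $U(L)$ is the restricted enveloping algebra, and the exponents in ordered monomials are smaller than $p$. Thus, in any characteristic, $U(L)$ is a connected Hopf algebra, the ordered monomials in a basis of $L$ form a basis of it, and $\prim(U(L))=L$ (see \cite[\S5.5]{Mon}).

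\section{Preliminaries}\label{sec:prelim}

\subsection{Bialgebroids and their primitives}

We follow the conventions of \cite[\S1.3]{Sar}. A (left) \emph{$A$-bialgebroid} is an algebra $\cB$ with an algebra map $\eta:A^e\to\cB$, $a\ot b\mapsto s(a)t(b)$, and an $A$-coring structure $(\Delta,\varepsilon)$ for the bimodule structure $a\triangleright\xi\triangleleft b=s(a)t(b)\xi$. One requires that $\Delta$ be an algebra map into the Takeuchi product $\cB\times_A\cB\subseteq\cB\otA\cB$, that $\varepsilon(1)=1$, and that $\varepsilon(\xi\xi')=\varepsilon(\xi s(\varepsilon(\xi')))=\varepsilon(\xi t(\varepsilon(\xi')))$. Morphisms are algebra maps compatible with $\eta$, $\Delta$ and $\varepsilon$.

The rule $\xi\cdot a=\varepsilon(\xi s(a))=\varepsilon(\xi t(a))$ makes $A$ a left $\cB$-module. Applying the counit axioms to $\xi s(a)$ and $\xi t(a)$ gives
\begin{equation}\label{eq:comm}
\xi s(a)=\sum s(\xi_{(1)}\cdot a)\,\xi_{(2)},\qquad \xi t(a)=\sum t(\xi_{(2)}\cdot a)\,\xi_{(1)}.
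\end{equation}
Let $\prim(\cB)=\{X\mid\Delta(X)=X\otA1+1\otA X\}$. For primitive $X,X_1,\dots,X_n$ we have
\begin{gather}
\varepsilon(\cB X)=0,\qquad [X,s(a)]=s(X\cdot a),\qquad [X,t(a)]=t(X\cdot a),\label{eq:prim}\\
\Delta(X_1\cdots X_n)=\sum_{I\subseteq\{1,\dots,n\}}X_I\otA X_{I^c},\label{eq:shuffle}
\end{gather}
where $X_I$ is the ordered product of the $X_i$ with $i\in I$. Hence $\prim(\cB)$ is a Lie algebra, closed under $p$-th powers in characteristic $p$, with anchor $X\mapsto X\cdot(-)\in\Der(A)$. The elements $d(a):=s(a)-t(a)$ are primitive and satisfy
\begin{equation}\label{eq:d}
d(a)\cdot b=[a,b],\qquad [X,d(a)]=d(X\cdot a),
\end{equation}
as well as $d(a)^p=d(a^p)$ in characteristic $p$. From now on we write $d(A)$ for $\langle s-t\rangle$.

The \emph{primitive filtration} is formed by the left $A^e$-submodules $F_n(\cB)$ generated by the products of at most $n$ primitives. By \eqref{eq:prim} it is an algebra filtration. We call $\cB$ \emph{primitively generated} if it is exhaustive.

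For a Hopf algebra $H$ and an $H$-module algebra $A$, the bialgebroid $A\odot H\odot A$ is the space $A\ot H\ot A$ with $\eta(a\ot b)=a\ot1\ot b$, with $\varepsilon(a\ot h\ot b)=\varepsilon(h)ab$, and with
\begin{gather*}
(a\ot h\ot b)(a'\ot h'\ot b')=\sum a(h_{(1)}\cdot a')\ot h_{(2)}h'\ot(h_{(3)}\cdot b')b,\\
\Delta(a\ot h\ot b)=\sum(a\ot h_{(1)}\ot1)\otA(1\ot h_{(2)}\ot b).
\end{gather*}
Every anchor preserving Lie algebra map $L\to\prim(\cB)$ extends uniquely to a morphism $\cB_L\to\cB$ \cite[Proposition 3.4]{Sar}. This holds in any characteristic: $\cB_L$ is the smash product $A^e\#U(L)$, so \eqref{eq:prim} provides a map of $A^e$-rings, which preserves $\varepsilon$ and $\Delta$ by \eqref{eq:prim} and \eqref{eq:shuffle}. In particular, a primitively generated $\cB$ is a quotient of $\cB_{\prim(\cB)}$.

\subsection{Bialgebroids modelled on a connected coalgebra}

Let $H$ be a connected coalgebra with coradical filtration $H_0=\K1\subseteq H_1\subseteq\cdots$, and put $H_{-1}=0$. By \cite[\S\S5.2--5.3]{Mon}, this filtration is exhaustive, $H_1=\K1\oplus\prim(H)$, and
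\begin{gather}
\Delta(H_n)\subseteq\sum_iH_i\ot H_{n-i},\qquad H_n=\Delta^{-1}(H_0\ot H+H\ot H_{n-1}),\label{eq:corad}\\
\Delta(h)-1\ot h\in H\ot H_{n-1},\qquad\Delta(h)-h\ot1\in H_{n-1}\ot H\qquad(h\in H_n).\label{eq:corad2}
\end{gather}

\begin{definition}
An $A$-bialgebroid $\cC$ is \emph{modelled on $H$} if it is given a linear map $j:H\to\cC$ such that
\[
j(1)=1,\qquad\Delta(j(h))=\sum j(h_{(1)})\otA j(h_{(2)}),\qquad\varepsilon(j(h))=\varepsilon(h)1_A,
\]
and such that $A\ot H\ot A\to\cC$, $a\ot h\ot b\mapsto s(a)t(b)j(h)$, is bijective. We then identify $h$ with $j(h)$ and set $\cC_n=A\ot H_n\ot A$.
\end{definition}

For instance, $A\odot H\odot A$ is modelled on $H$ whenever $H$ is a connected Hopf algebra. In general, \eqref{eq:comm} and \eqref{eq:corad2} give
\begin{equation}\label{eq:almost}
[h,s(a)]\in s(A)H_{n-1},\qquad[h,t(a)]\in t(A)H_{n-1}\qquad(h\in H_n,\ a\in A).
\end{equation}
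Hence $\cC_n$ is stable under multiplication by $\eta(A^e)$ on both sides. For $A\odot H\odot A$, the next lemma is contained in \cite[Proposition 4.3]{Sar}.

\begin{lemma}\label{lem:prim}
If $\cC$ is modelled on $H$, then $\prim(\cC)=\prim(H)\oplus d(A)$.
\end{lemma}

\begin{proof}
Identify $\cC\otA\cC$ with $A\ot H\ot A\ot H\ot A$. An element $\xi=\sum a\ot h\ot b$ is primitive when
\[
\sum a\ot h_{(1)}\ot1\ot h_{(2)}\ot b=\xi\ot1\ot1+1\ot1\ot\xi.
\]
Choose a linear form $\lambda$ on $A$ with $\lambda(1)=1$. Apply $\lambda$ to the middle factor and $\varepsilon$ to one of its two neighbours. We obtain
\[
\xi\in A\ot H\ot1+1\ot1\ot A\qquad\text{and}\qquad\xi\in A\ot1\ot1+1\ot H\ot A.
\]
Decomposing $H=\K1\oplus\ker\varepsilon$, we conclude that $\xi=h+s(a)+t(b)$ for some $h\in\ker\varepsilon\subseteq H$ and $a,b\in A$. Now $\varepsilon(\xi)=0$ gives $b=-a$. Thus $h=\xi-d(a)$ is primitive in $\cC$, and hence in $H$. The sum is direct because $d(A)\subseteq\cC_0$.
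\end{proof}

\section{A Heyneman-Radford theorem without projectivity}

The Heyneman-Radford theorem \cite[Proposition 2.4.2]{HR} tests the injectivity of a coalgebra map on the first term of the coradical filtration. A version for graded projective bialgebroids is \cite[Theorem 4.13]{Sar}. We shall use the same induction on the degree, with Proposition \ref{prop:key} in place of the projectivity of the codomain.

\subsection{Unipotent bimodules}\label{ssec:unip}

The following notion is a variant of the differential bimodules of Lunts and Rosenberg \cite{LR}.

\begin{definition}
An $A$-bimodule $M$ is \emph{unipotent of length at most $\ell$} if it has a chain of subbimodules $0=M_0\subseteq\dots\subseteq M_\ell=M$ in which every factor is generated by one central element, that is, is isomorphic to $A/\mf a$ for some ideal $\mf a$. It is \emph{locally unipotent} if it is a sum of unipotent subbimodules.
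\end{definition}

Quotients and finite sums of unipotent bimodules are unipotent. So a locally unipotent bimodule is the directed union of its unipotent subbimodules, and its quotients are locally unipotent. If $M$ is unipotent of length at most $\ell$ and $J$ is an ideal, then
\begin{equation}\label{eq:swap}
J^\ell M\subseteq MJ\qquad\text{and}\qquad MJ^\ell\subseteq JM.
\end{equation}
Indeed, the $\ell$ factors of the chain induced on $M/MJ$ are killed by $J$ on the right, hence also on the left. The second inclusion is symmetric.

\begin{proposition}\label{prop:key}
Let $M$ and $N$ be locally unipotent $A$-bimodules. Let $(m_i)$ and $(n_j)$ be $A$-linearly independent families of central elements of $M$ and $N$, respectively. Then the elements $m_i\otA n_j$ of $M\otA N$ are $\K$-linearly independent.
\end{proposition}

\begin{proof}
Suppose that $\sum\lambda_{ij}m_i\otA n_j=0$ with $\lambda_{ij}\in\K$. Since tensor products commute with directed colimits, we may assume that both families are finite and that $M$ and $N$ are unipotent of length at most $\ell$. Call an ideal $\mf p$ \emph{admissible} if, for all coefficients in $A$,
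\begin{align}
\textstyle\sum_im_ic_i\in M\mf p&\ \Longrightarrow\ c_i\in\mf p\ \text{ for all }i,\tag{R}\label{R}\\
\textstyle\sum_jc_jn_j\in\mf pN&\ \Longrightarrow\ c_j\in\mf p\ \text{ for all }j.\tag{L}\label{L}
\end{align}
The zero ideal is admissible, and so is the union of a chain of admissible ideals. By Zorn's lemma, we can fix an ideal $\mf p$ which is maximal among the proper admissible ones. We first show that $\mf p$ is prime.

\smallskip
\emph{Step 1. Let $J,J'$ be ideals with $J'\not\subseteq\mf p$. If $JJ'\subseteq\mf p$ or $J'J\subseteq\mf p$, then a power of $J$ is contained in $\mf p$.}

By symmetry we may assume that $JJ'\subseteq\mf p$. The ideal
\[
\mf q=\{c\in A\mid J^nc\subseteq\mf p\text{ for some }n\}
\]
contains $\mf p+J'$. We claim that it is admissible. If $\sum c_jn_j\in\mf qN$, then $J^n\sum c_jn_j\subseteq\mf pN$ for some $n$. So $J^nc_j\subseteq\mf p$ by \eqref{L}, and $c_j\in\mf q$. Next, let $\sum m_ic_i=\sum y_kq_k$ with $y_k\in M$ and $q_k\in\mf q$, and choose $n$ with $J^nq_k\subseteq\mf p$ for all $k$. For $b\in J^{n\ell}$, the centrality of the $m_i$ and \eqref{eq:swap} give
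\[
\sum_im_ibc_i=\sum_kby_kq_k\in\sum_kMJ^nq_k\subseteq M\mf p.
\]
So $J^{n\ell}c_i\subseteq\mf p$ by \eqref{R}, and $c_i\in\mf q$. This proves the claim. By maximality $1\in\mf q$, as required.

\smallskip
\emph{Step 2. The ideal $\mf p$ is prime.}

Let $\mf s$ be the directed union of the ideals having a power in $\mf p$. It is a proper ideal containing $\mf p$. Suppose that $\sum m_ic_i\in M\mf s$. Then $\sum m_ic_i\in M\mf n$ for an ideal $\mf n$ having a power in $\mf p$. Choose $r\geq0$ with $\mf n^r\not\subseteq\mf p$ and $\mf n^{r+1}\subseteq\mf p$, where $\mf n^0=A$. Multiplying on the right by $\mf n^r$ and using \eqref{R}, we find $(Ac_iA)\mf n^r\subseteq\mf p$. By Step 1, $c_i\in\mf s$. Hence $\mf s$ satisfies \eqref{R}, and symmetrically \eqref{L}. By maximality $\mf s=\mf p$. Together with Step 1, this says that $\mf p$ is prime.

\smallskip
\emph{Step 3. The $\lambda_{ij}$ vanish.}

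Put $\bar M=M/M\mf p$ and $\bar N=N/\mf pN$. Let $E_0\subseteq\bar M$ be the subbimodule generated by the $m_i$. By \eqref{R}, it is a free right $A/\mf p$-module on these elements. Since $\bar M/E_0$ is unipotent, there is a chain of bimodules
\[
E_0\subseteq E_1\subseteq\dots\subseteq E_\ell=\bar M,\qquad E_k/E_{k-1}\cong A/\mf b_k,\qquad\mf b_k\supseteq\mf p.
\]
Let $K_k$ be the kernel of the left $A$-linear map $E_{k-1}\otA\bar N\to E_k\otA\bar N$. If $\mf b_k=\mf p$, then $E_{k-1}\subseteq E_k$ splits as a map of right $A/\mf p$-modules, so $K_k=0$. In any case $\mf b_kK_k=0$, because left multiplication by $b\in\mf b_k$ on $E_{k-1}$ extends to a right $A$-linear map $E_k\to E_{k-1}$.

Therefore the kernel of $E_0\otA\bar N\to\bar M\otA\bar N$ is killed by the ordered product of those $\mf b_k$ that differ from $\mf p$, the empty product being $A$. As $\mf p$ is prime, this product contains some $b\notin\mf p$. Hence
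\[
0=b\sum_{i,j}\lambda_{ij}m_i\otA n_j=\sum_im_i\otA\Big(\sum_j\lambda_{ij}bn_j\Big)\qquad\text{in }E_0\otA\bar N\cong\bigoplus_i\bar N.
\]
By \eqref{L} we get $\lambda_{ij}b\in\mf p$, and so $\lambda_{ij}=0$ for all $i,j$.
\end{proof}

\subsection{The injectivity criterion}\label{ssec:HR}

For an $A$-bialgebroid $\cB$, let $\cB^s$ and $\cB^t$ denote $\cB$ with the $A$-bimodule structures
\[
a\,\xi\,b=s(a)\xi s(b)\quad\text{on }\cB^s,\qquad a\,\xi\,b=t(b)\xi t(a)\quad\text{on }\cB^t.
\]
As a vector space, the codomain of $\Delta$ is $\cB^t\otA\cB^s$.

\begin{lemma}\label{lem:unip}
If $\cB$ is a quotient of a bialgebroid modelled on a connected coalgebra, then $\cB^s$ and $\cB^t$ are locally unipotent. In particular, this holds if $\cB$ is primitively generated.
\end{lemma}

\begin{proof}
We may assume that $\cB$ itself is modelled on $H$. We show by induction on $n\geq-1$ that $t(b)h$ lies in a unipotent subbimodule of $\cB^s$ for all $b\in A$ and $h\in H_n$. Write $\Delta(h)=1\ot h+\sum_ih'_i\ot h''_i$ with $h''_i\in H_{n-1}$. The finitely many elements $t(b)h''_i$ lie in a unipotent subbimodule $M$. By \eqref{eq:comm}, $t(b)h$ is central modulo $M$, so $M+s(A)t(b)h$ is unipotent. The argument for $\cB^t$ is symmetric.
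\end{proof}

\begin{theorem}\label{thm:HR}
Let $\phi:\cC\to\cB$ be a morphism of $A$-bialgebroids, with $\cC$ modelled on a connected coalgebra $H$. Assume that $\phi$ is surjective, or that $\cB$ is primitively generated, or that $A$ is commutative. If $\phi$ is injective on $\cC_1=A\ot(\K\oplus\prim(H))\ot A$, then $\phi$ is injective.
\end{theorem}

\begin{proof}
Let $n\geq2$ and assume that $\phi$ is injective on $\cC_{n-1}$. Choose a basis $(e_\mu)$ of $A$, elements $x_i\in H_1$ lifting a basis of $H_1/H_0$, and elements $y_k\in H_{n-1}$ lifting a basis of $H_{n-1}/H_{n-2}$. Consider the bimodules
\[
M=\cB^t/\phi(\cC_0),\qquad N=\cB^s/\phi(\cC_{n-2}).
\]
Let $m_{\mu i}\in M$ be the class of $s(e_\mu)\phi(x_i)$, and let $n_{\nu k}\in N$ be the class of $t(e_\nu)\phi(y_k)$. These elements are central by \eqref{eq:almost}. The two families are $A$-linearly independent because $\phi$ is injective on $\cC_1$ and on $\cC_{n-1}$, respectively.

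Under either of the first two assumptions, $M$ and $N$ are locally unipotent by Lemma \ref{lem:unip}. If $A$ is commutative, we replace them by the symmetric bimodules attached to the right module $M$ and the left module $N$. These are locally unipotent, all their elements are central, and $M\otA N$ is unchanged. So in every case Proposition \ref{prop:key} shows that the $m_{\mu i}\otA n_{\nu k}$ are $\K$-linearly independent.

Now let $z=\sum e_\mu\ot h_{\mu\nu}\ot e_\nu$ lie in $\ker\phi$, with $h_{\mu\nu}\in H_n$. By \eqref{eq:corad} there are scalars $\lambda^{\mu\nu}_{ik}$ such that
\[
\Delta(h_{\mu\nu})\equiv\sum_{i,k}\lambda^{\mu\nu}_{ik}\,x_i\ot y_k\pmod{H_0\ot H+H\ot H_{n-2}}.
\]
Projecting $0=\Delta(\phi(z))=(\phi\otA\phi)\Delta(z)$ to $M\otA N$ gives $\sum\lambda^{\mu\nu}_{ik}\,m_{\mu i}\otA n_{\nu k}=0$. Hence all the $\lambda^{\mu\nu}_{ik}$ vanish, and $h_{\mu\nu}\in H_{n-1}$ by \eqref{eq:corad}. Thus $z\in\cC_{n-1}$, and $z=0$.
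\end{proof}

Some assumption on the codomain is needed, even when $\cC=\cB_L$ and $\dim A=4$.

\begin{example}\label{ex:kronecker}
Let $\K$ have characteristic zero. Let $A$ be the Kronecker algebra, with basis $e,f,u_1,u_2$, where $e,f$ are orthogonal idempotents with sum $1$ and $u_i=eu_if$. Define a right module $Y$ with basis $y_1,y_2\in Ye$, $y\in Yf$, and a left module $Z$ with basis $z_1,z_2\in fZ$, $z\in eZ$, by
\[
y_iu_j=\delta_{ij}y,\qquad u_iz_j=\delta_{ij}z.
\]
Both modules are faithful. The space $Y\otA Z$ is spanned by the $y_i\otA z$ and the $y\otA z_i$. For $j\neq i$ these equal $y_iu_j\otA z_j=0$ and $y_j\otA u_jz_i=0$. So $E=Z\ot Y$ is a faithful $A^e$-module with $E\otA E=0$.

Consider the $A^e$-ring
\[
\cB=\End(A)\times\big(\End(E)\ot\K[x]/(x^2)\big).
\]
Any two $\cB$-modules decompose functorially as $M=(A\ot V)\oplus M'$ and $N=(A\ot W)\oplus N'$, where $V,W$ are vector spaces and $M',N'$ are modules over the second factor. As $A$-bimodules, $M'$ and $N'$ are direct sums of copies of $E$. Hence
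\[
M\otA N=(A\ot V\ot W)\oplus(V\ot N')\oplus(M'\ot W).
\]
Let $\cB$ act here through $A$, $N'$ and $M'$. This action is natural, and the associativity and unit constraints of $\otA$ are $\cB$-linear. By \cite[Theorem 5.1]{Sch}, such a lifting of $\otA$ to $\cB$-modules makes $\cB$ a bialgebroid with $\Delta(\xi)=\xi\cdot(1\otA1)$.

The element $x$ acts as zero on $A$ and as $x\otA1+1\otA x$ on $M\otA N$. It is therefore primitive, with zero anchor. The resulting morphism $\cB_{\K x}=A^e[x]\to\cB$ is injective on $A^e\oplus A^ex$, since $E$ is faithful, but it kills $x^2$.
\end{example}

\section{The enveloping bialgebroid of a crossed anchored Lie algebra}\label{sec:crossed}

To obtain an equivalence, we must include the map $d=s-t$ in the Lie-theoretic data.

\subsection{Crossed \texorpdfstring{$A$}{A}-anchored Lie algebras}

\begin{definition}
A \emph{crossed $A$-anchored Lie algebra} is an $A$-anchored Lie algebra $P$ with a linear map $\partial:A\to P$ such that $\ker\partial=\K1$ and
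\[
\partial(a)\cdot b=[a,b],\qquad[X,\partial(a)]=\partial(X\cdot a)\qquad(a,b\in A,\ X\in P).
\]
In characteristic $p$ we also require $\partial(a)^{[p]}=\partial(a^p)$. Morphisms are the Lie algebra maps compatible with the anchors and with $\partial$. We denote this category by $\mathsf{XLie}_A$.
\end{definition}

Thus $\partial$ is a crossed module of Lie algebras in the sense of Kassel and Loday \cite{KL}, with kernel $\K$, in which $P$ acts by derivations of the associative product of $A$. If $\cB$ is a bialgebroid with injective $\eta$, then $(\prim(\cB),d)$ belongs to $\mathsf{XLie}_A$ by \eqref{eq:d}.

\subsection{A Poincar\'e-Birkhoff-Witt basis}

Let $P\in\mathsf{XLie}_A$. In $\cB_P$, consider the primitive elements $r(a)=\partial(a)-d(a)$ and the space $\mf r=r(A)$. These elements have zero anchor, so they commute with $\eta(A^e)$ by \eqref{eq:prim}. Moreover,
\[
[X,r(a)]=r(X\cdot a)\quad(X\in P),\qquad[r(a),r(b)]=[\partial(a),r(b)]=r([a,b]).
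\]
In characteristic $p$ we also have $r(a)^p=\partial(a)^p-d(a)^p=r(a^p)$, since $r(a)$ and $d(a)$ commute. So $\mf r$ is a Lie subalgebra, and the left ideal $\cB_P\mf r$ is two-sided. It is a coideal too, since $\varepsilon(\xi r)=0$ and $\Delta(\xi r)=\sum(\xi_{(1)}r\otA\xi_{(2)}+\xi_{(1)}\otA\xi_{(2)}r)$ for $r\in\mf r$. We obtain a functor to $A$-bialgebroids by setting
\[
\cU(P):=\cB_P/\cB_P\mf r.
\]
By construction, morphisms $\cU(P)\to\cB$ correspond to anchor preserving Lie algebra maps $f:P\to\prim(\cB)$ with $f\circ\partial=d$. The next result shows that $\cU(P)$ has the same shape as the cocycle twisted bialgebroids of \cite{Sch,BB,HM1,HM2}.

\begin{proposition}\label{prop:PBW}
Let $P\in\mathsf{XLie}_A$, and let $V$ be a vector space complement of $\partial(A)$ in $P$, with an ordered basis $(v_i)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The ordered monomials $v^\alpha$ form a basis of the left $A^e$-module $\cU(P)$.
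\item $\cU(P)$ is modelled on a connected coalgebra $H$ with $\prim(H)=V$.
\item The natural map $P\to\prim(\cU(P))$ is an isomorphism in $\mathsf{XLie}_A$.
\item The $v^\alpha$ with $|\alpha|\leq n$ form a basis of $F_n(\cU(P))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $(a_j)$ lift an ordered basis of $A/\K1$, and put $w_j=\partial(a_j)$ and $r_j=r(a_j)$. Filter the algebra $\cB_P$ by the left $A^e$-submodules $G_n$ generated by the products of at most $n$ elements of $P$. By the classical PBW theorem, $G_n$ is free on the ordered monomials $v^\alpha w^\beta$ with $|\alpha|+|\beta|\leq n$. Since $r_j-w_j\in G_0$, it is also free on the $v^\alpha r^\beta$ with $|\alpha|+|\beta|\leq n$. As $\mf r$ is a Lie subalgebra, $r^\beta\mf r$ lies in the $\K$-span of the $r^\gamma$ with $\gamma\neq0$. Hence $\cB_P\mf r$ is exactly the $A^e$-span of the $v^\alpha r^\beta$ with $\beta\neq0$, which proves (a).

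(b) Give $V$ the zero bracket, and the zero $p$-map in characteristic $p$, and take $H=U(V)$. Send each ordered monomial of $H$ to the same monomial of $\cU(P)$. This map has the required properties by \eqref{eq:prim}, \eqref{eq:shuffle} and (a).

(c) By (b) and Lemma \ref{lem:prim}, $\prim(\cU(P))=V\oplus d(A)$. The natural map is the identity on $V$ and sends $\partial(a)$ to $d(a)$. It is bijective because $\ker d=\K1$ by (a).

(d) By (c), $F_n(\cU(P))$ is the image of $G_n$, whose basis was found above.
\end{proof}

\section{An intrinsic description of \texorpdfstring{$\cU(P)$ and of $A\odot U(L)\odot A$}{U(P) and of A x U(L) x A}}\label{sec:main}

\subsection{Transitive bialgebroids}

Recall that a map of left (right) $A$-modules is a \emph{pure monomorphism} if its tensor product with every right (left) $A$-module is injective.

\begin{definition}
An $A$-bialgebroid $\cB$ is \emph{transitive} if $\eta:A^e\to\cB$ is a pure monomorphism of left $A$-modules and of right $A$-modules, for the actions $a\triangleright\xi\triangleleft b=s(a)t(b)\xi$.
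\end{definition}

The name is borrowed from commutative Hopf algebroids, where geometric transitivity is expressed by the faithful flatness of $\eta$ (see \cite{ElK}). Our definition involves no flatness. It is satisfied, for example, if $\eta$ has a left $A^e$-linear retraction. The next lemma is a descent argument for the coring $A\ot A$.

\begin{lemma}\label{lem:descent}
Let $\cB$ be transitive, and let $V\subseteq\prim(\cB)$ be a subspace with $V\cap d(A)=0$. Then the multiplication map $A^e\ot(\K\oplus V)\to\cB$ is injective.
\end{lemma}

\begin{proof}
Put $F=\eta(A^e)\cong A\ot A$ and let $\pi:\cB\to\bar\cB=\cB/F$ be the projection. By purity, the maps
\begin{align}
\bar\cB\ot A\cong\bar\cB\otA F&\to\bar\cB\otA\cB,&y\ot b&\mapsto y\otA t(b),\label{eq:pure1}\\
A\ot\bar\cB\cong F\otA\bar\cB&\to\cB\otA\bar\cB,&a\ot y&\mapsto s(a)\otA y\label{eq:pure2}
\end{align}
are injective, and so is the composite $F\otA F\to F\otA\cB\to\cB\otA\cB$. By the last fact, an element of $F$ which is primitive in $\cB$ is primitive in $A^e$. It then lies in $d(A)$, by Lemma \ref{lem:prim} with $H=\K$. So $\pi$ is injective on $V$.

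Let $(e_\mu)$ be a basis of $A$, and suppose that $\xi=\sum s(e_\mu)t(e_\nu)X_{\mu\nu}$ lies in $F$, with $X_{\mu\nu}\in V$. Since $\eta$ is injective, it suffices to show that all the $X_{\mu\nu}$ vanish. Both $(\pi\otA\cB)\Delta$ and $(\cB\otA\pi)\Delta$ kill $F$. Applying the first map to $\xi$ gives
\[
\sum_\nu\pi(\xi_\nu)\otA t(e_\nu)=0,\qquad\text{where }\xi_\nu=\sum_\mu s(e_\mu)X_{\mu\nu}.
\]
By \eqref{eq:pure1}, every $\xi_\nu$ lies in $F$. Applying the second map to $\xi_\nu$ gives $\sum_\mu s(e_\mu)\otA\pi(X_{\mu\nu})=0$. By \eqref{eq:pure2} we get $\pi(X_{\mu\nu})=0$, and so $X_{\mu\nu}=0$.
\end{proof}

\subsection{The Milnor-Moore theorems}

\begin{theorem}\label{thm:MM}
For an $A$-bialgebroid $\cB$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cB$ is primitively generated and transitive;
\item $\eta$ is injective and the natural morphism $\cU(\prim(\cB))\to\cB$ is an isomorphism;
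\item $\eta$ is injective, and $\cB$ is primitively generated and graded projective.
\end{enumerate}
The functors $\cU$ and $\prim$ are quasi-inverse equivalences between $\mathsf{XLie}_A$ and the category of transitive primitively generated $A$-bialgebroids.
\end{theorem}

\begin{proof}
Assume (a). Then $\eta$ is injective, so $P=\prim(\cB)$ belongs to $\mathsf{XLie}_A$. The morphism $\cU(P)\to\cB$ is surjective because $\cB$ is primitively generated. Write $P=V\oplus d(A)$. By Proposition \ref{prop:PBW}(b), $\cU(P)$ is modelled on a connected coalgebra whose space of primitives is $V$. By Lemma \ref{lem:descent}, our morphism is injective on $A\ot(\K\oplus V)\ot A$. Theorem \ref{thm:HR} now gives (b).

Proposition \ref{prop:PBW} shows that every $\cU(P)$ satisfies (c), so (b) implies (c). If (c) holds, then each inclusion $F_{n-1}(\cB)\subseteq F_n(\cB)$ splits over $A^e$. So $F_0(\cB)\cong A^e$ is a direct summand of $\cB$, and (a) follows. The last assertion follows from these implications and Proposition \ref{prop:PBW}(c).
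\end{proof}

\begin{theorem}\label{thm:CM}
Let $\cB$ be an $A$-bialgebroid and let $L$ be a Lie subalgebra of $\prim(\cB)$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the natural morphism $A\odot U(L)\odot A\to\cB$ is an isomorphism;
\item $\eta(A^e)$ and $L$ generate the algebra $\cB$, and $A^e\ot(\K\oplus L)\to\cB$ is injective;
\item $\cB$ is primitively generated and transitive, and $\prim(\cB)=L\oplus d(A)$.
\end{enumerate}
In particular, $\cB$ is isomorphic to some $\cB_L$ if and only if it is primitively generated and transitive and the Lie algebra map $\prim(\cB)\to\prim(\cB)/d(A)$ has a section.
\end{theorem}

\begin{proof}
The bialgebroid $\cB_L$ is primitively generated, and $A\ot\varepsilon\ot A$ is a left $A^e$-linear retraction of its unit. Together with Lemma \ref{lem:prim}, this shows that (a) implies (c). Since $d(A)\subseteq\eta(A^e)$, Lemma \ref{lem:descent} shows that (c) implies (b). Finally, (b) implies (a) by Theorem \ref{thm:HR} with $H=U(L)$.
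\end{proof}

\begin{corollary}\label{cor:CM}
The characterization \cite[Theorem 4.14]{Sar} remains true after either one of the following changes:
\begin{enumerate}[label=\textup{(\roman*)}]
\item graded projectivity is deleted from \textup{(CM2)};
\item \textup{(CM3)} and \textup{(CM4)} are replaced by the injectivity of $\eta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only sufficiency needs a proof. For (i) we check Theorem \ref{thm:CM}(b). Generation follows from (CM1) and primitive generation. In view of (CM3), it remains to see that $\eta(A^e)\cap A^e\cdot L=0$. If $\xi=\sum s(a_i)t(b_i)$ lies in $A^e\cdot L$, then $\sum a_ib_i=\varepsilon(\xi)=0$. So $\xi=-\sum s(a_i)d(b_i)$, and $\xi=0$ by (CM4). For (ii), Theorem \ref{thm:MM} shows that $\cB$ is transitive, so Theorem \ref{thm:CM}(c) holds.
\end{proof}

In the next two examples, $\K$ has characteristic zero and $A=\K[T]$. The first shows that Theorem \ref{thm:MM} covers more than the bialgebroids $\cB_L$.

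\begin{example}
Let $P=\K X\oplus\K Y\oplus A/\K1$, with zero anchor and with $\partial$ the projection of $A$ onto the last summand. Declare $\partial(A)$ central and set $[X,Y]=\partial(T)$. Any lifts of the classes of $X$ and $Y$ have bracket $\partial(T)\neq0$, so $P\to P/\partial(A)$ has no Lie algebra section. Thus $\cU(P)$, in which $[X,Y]=s(T)-t(T)$, is transitive and primitively generated but is not isomorphic to any $\cB_L$.
\end{example}

The second shows that transitivity cannot be weakened to injectivity of $\eta$, and that the two changes in Corollary \ref{cor:CM} cannot be made simultaneously. It is the coordinate ring of the groupoid obtained by restricting an action of the additive group on the projective line to an affine neighbourhood of the fixed point.

\begin{example}\label{ex:line}
Let $L=\K x$ have zero anchor, so that $\cB_L=\K[u,v,x]$ with $u=s(T)$ and $v=t(T)$. The element $z=u-v+uvx$ satisfies
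\[
\varepsilon(z)=0,\qquad\Delta(z)=z\otA(1+vx)+(1-ux)\otA z.
\]
Hence $\cB=\cB_L/(z)$ is a primitively generated bialgebroid. Since $(1-ux)(1+vx)=1-xz$, we have
\[
\cB=\K[u,x,(1-ux)^{-1}]\subseteq\K[x][[u]],\qquad v=u(1-ux)^{-1}.
\]
Moreover $\cB\subseteq\cB[u^{-1}]=\K[u^{\pm1},v^{\pm1}]$, with $x=u^{-1}-v^{-1}$. In particular $\eta$ is injective, $A^e\cdot x$ is free, and $x\notin d(A)$.

A primitive $\xi(u,v)\in\cB$ satisfies $\xi(u,w)=\xi(u,v)+\xi(v,w)$ as a Laurent polynomial. Setting $w=1$ gives $\xi=f(u)-f(v)$ for some $f\in\K[T^{\pm1}]$. If the lowest term of $f$ were $cT^{-m}$ with $m\geq2$, then the expansion of $\xi$ in $\K[x]((u))$ would begin with $cmx\,u^{1-m}$, which is impossible. Therefore $\prim(\cB)=L\oplus d(A)$.

So (CM1) and (CM3) hold, and $\cB_L\to\cB$ induces an isomorphism in $\mathsf{XLie}_A$ without being injective. By Theorem \ref{thm:CM}, $\cB$ is not transitive, and hence it is not isomorphic to any $\cU(P)$.
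\end{example}

\subsection{Bialgebroids over symmetrically closed algebras}

A prime algebra $A$ is \emph{symmetrically closed} if it equals its symmetric Martindale ring of quotients \cite{Pas}. Explicitly, let $\mf a$ be a non-zero ideal, let $f:\mf a\to A$ be right $A$-linear and $g:\mf a\to A$ left $A$-linear, and suppose that $g(a)b=af(b)$ for all $a,b\in\mf a$. The requirement is that there exist $q\in A$ with $f(a)=qa$ and $g(a)=aq$ for all $a\in\mf a$.

Simple algebras clearly have this property. So do free algebras on at least two generators, by a theorem of Kharchenko (see \cite{Kha,Pas}), and their centre is $\K$.

\begin{proposition}\label{prop:closed}
If $A$ is prime and symmetrically closed with centre $\K$, then every primitively generated $A$-bialgebroid $\cB$ is transitive.
\end{proposition}

\begin{proof}
We first show that $\eta$ is injective, by the argument of Martindale \cite{Mar}. Write $A^e=\bigoplus_\nu A\ot e_\nu$ for a basis $(e_\nu)$ of $A$. Suppose that $\ker\eta\neq0$. Let $S$ be minimal among the supports of its non-zero elements, and let $K$ consist of the elements of $\ker\eta$ supported in $S$. This is a bimodule over $A\ot1$, and a fixed coordinate in $S$ identifies it with a non-zero ideal $\mf a$. The coordinates become bimodule maps $\mf a\to A$, hence multiplications by elements $q_\nu\in A$. As $[q_\nu,A]\mf a=0$, each $q_\nu$ is central, and so is a scalar. Thus $K=\mf a\ot b$ with $b\neq0$. Applying $\varepsilon\circ\eta$ gives $\mf ab=0$, contrary to primeness.

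Next we claim that $\Ext^1_{A^e}(A/\mf a,A)=0$ for every ideal $\mf a\neq0$. Given an extension $0\to A\to E\to A/\mf a\to0$, lift $1$ to $m\in E$. The maps $f(a)=ma$ and $g(a)=am$ provide $q\in A$ such that $m'=m-q$ satisfies $m'\mf a=0$. For $c\in A$, the element $cm'-m'c$ lies in $A$ and is killed by $\mf a$ on the right, so it is zero. Hence $1\mapsto m'$ splits the extension. Consequently $\Ext^1_{A^e}(A/\mf a,G)=0$ for every finite iterated extension $G$ of copies of $A$.

Now let $F=\sum_{\nu\in S}s(A)t(e_\nu)\cong A^{S}$, where $S$ is any finite set of indices, and let $M\supseteq F$ be a unipotent subbimodule of $\cB^s$. Choose a chain $F=E_0\subseteq\dots\subseteq E_\ell=M$ with $E_k/E_{k-1}\cong A/\mf b_k$. We construct bimodules $G_k\supseteq F$, with $G_k/F$ a finite iterated extension of copies of $A$, and bimodule maps $E_k\to G_k$ restricting to the identity of $F$.

Start with $G_0=F$. The pushout $G'$ of $E_k\leftarrow E_{k-1}\to G_{k-1}$ is an extension of $A/\mf b_k$ by $G_{k-1}$. If $\mf b_k=0$, take $G_k=G'$. Otherwise the extension splits, and we take $G_k=G_{k-1}$ and compose $E_k\to G'$ with a retraction.

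Since $G_\ell/F$ is free as a left $A$-module, we obtain a left $A$-linear retraction $M\to G_\ell\to F$. By Lemma \ref{lem:unip}, $\cB$ is the directed union of such $M$, so $F\subseteq\cB$ is left pure. Taking the union over $S$ shows that $\eta$ is left pure. The same argument for $\cB^t$ shows that it is right pure.
\end{proof}

Let $\HH^1(A)$ denote the Lie algebra of derivations of $A$ modulo the inner ones.

\begin{theorem}\label{thm:closed}
Let $A$ be prime and symmetrically closed with centre $\K$. Then $\cB\mapsto\prim(\cB)/d(A)$ is an equivalence from the category of all primitively generated $A$-bialgebroids to the category of Lie algebras $\mf g$ equipped with a morphism $\mf g\to\HH^1(A)$. A bialgebroid is of the form $\cB_L$ exactly when the corresponding morphism lifts to a Lie algebra map $\mf g\to\Der(A)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:closed} and Theorem \ref{thm:MM}, the first category is equivalent to $\mathsf{XLie}_A$. Since the centre of $A$ is $\K$, the anchor of any $P\in\mathsf{XLie}_A$ maps $\partial(A)$ bijectively onto the inner derivations. Hence, with $\mf g=P/\partial(A)$, the natural map
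\[
P\to\mf g\times_{\HH^1(A)}\Der(A)
\]
is an isomorphism. Conversely, for any $\mf g\to\HH^1(A)$ this fibre product belongs to $\mathsf{XLie}_A$, with $\partial(a)=(0,[a,-])$, and its quotient by $\partial(A)$ is $\mf g$. Sections of $P\to\mf g$ correspond to lifts $\mf g\to\Der(A)$, so the last assertion follows from Theorem \ref{thm:CM}.
\end{proof}

\begin{example}
In characteristic zero, a Weyl algebra $A$ is simple with centre $\K$, and all its derivations are inner \cite[\S4.6]{Dix}. So $\mf g\mapsto A^e\ot U(\mf g)$ is an equivalence between Lie algebras and primitively generated $A$-bialgebroids.
\end{example}

\subsection{Final remarks}

For $A=\K$, transitivity is automatic and Theorem \ref{thm:MM} is the Milnor-Moore theorem, in its ordinary and its restricted form. For general $A$, transitivity describes exactly the primitively generated bialgebroids of the form $\cU(P)$. By Example \ref{ex:line}, the crossed module of primitives does not determine a primitively generated bialgebroid beyond this class, even if $\eta$ is injective.

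We have not classified the non-transitive ones. They include the enveloping algebras of Lie-Rinehart algebras over $A\neq\K$, for which $s=t$, so the theorem of \cite{MoMr} is complementary to ours.

\end{document}
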